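\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{\overrightarrow{\rho}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short solution of the Gauss image problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }Convex bodies, Gauss image problem, weak Aleksandrov condition.}

\begin{abstract}
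We give a short proof of Bertrand's theorem on the Gauss image problem for an absolutely continuous measure under the weak Aleksandrov condition. The solution maximises the usual functional among the convex bodies lying between two concentric balls.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the Gauss image problem. Let $\lambda$ and $\mu$ be Borel probability measures on the unit sphere $\Sm$, $m\geq 1$. One looks for a convex body $K\subset\R^{m+1}$, having the origin as an interior point, such that
\begin{equation}\label{eq-GIP}
\mu(\omega)=\lambda\big(\G_K\circ\rad_K(\omega)\big)\quad\text{for every Borel set }\omega\subset\Sm.
\end{equation}
Here $\rad_K(x)$ is the point of $\partial K$ in the direction $x$, and $\G_K(y)$ is the set of outward unit normals to $K$ at $y\in\partial K$.

The case of the uniform measure $\lambda$ goes back to Aleksandrov \cite{Alex}; Oliker \cite{Oliker} and Bertrand \cite{Be16} later treated it by variational and mass transport methods. The general problem was posed by B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ}. They solved it for absolutely continuous $\lambda$ under Aleksandrov's condition, a strict inequality between $\lambda$ and $\mu$ (see also \cite{Be16}). That condition may fail for solvable data when $\lambda$ does not have full support, and it has to be relaxed as follows. For $F\subset\Sm$ and $s>0$, set
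$$N_s(F)=\{n\in\Sm;\ \langle n,x\rangle>s\text{ for some }x\in F\}.$$

\begin{defi}\label{def-WA}
The measures $\lambda$ and $\mu$ satisfy the \emph{weak Aleksandrov condition} if, for some $\alpha\in(0,\pi/2)$,
\begin{equation}\label{eq-WA}
\mu(F)\leq\lambda\big(N_{\sin2\alpha}(F)\big)
\end{equation}
whenever $F$ is a closed subset of a closed hemisphere.
\end{defi}

This is the definition used in \cite{Be23}, where $N_{\sin 2\alpha}(F)$ is written $F_{\pi/2-2\alpha}$. We shall prove the following theorem.

\begin{thm}\label{main}
Let $\lambda$ and $\mu$ be Borel probability measures on $\Sm$, with $\lambda$ absolutely continuous with respect to the uniform measure. Then \eqref{eq-GIP} has a solution if and only if $\lambda$ and $\mu$ satisfy the weak Aleksandrov condition.

Moreover, if $K$ and $L$ are two solutions, then for every Borel set $\omega\subset\Sm$,
\begin{equation}\label{eq-uni}
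\lambda\big((\G_K\circ\rad_K(\omega))\,\Delta\,(\G_L\circ\rad_L(\omega))\big)=0.
\end{equation}
\end{thm}

\begin{remark}
This is the main theorem of Bertrand's paper \cite{Be23}, except that $\mu$ is assumed there not to be concentrated on a closed hemisphere. We do not need this assumption.
\end{remark}

The weak Aleksandrov condition was introduced by Semenov \cite{Se22}, with $\alpha$ allowed to depend on $F$. He proved existence for finitely supported $\mu$ not concentrated on a closed hemisphere; for such measures the two definitions agree. He also obtained \eqref{eq-uni} in \cite{Se23}. For general $\mu$, the only existence proof we know is that of \cite{Be23}. It first produces a transport plan of finite cost, using partitions of the sphere and the marriage lemma. It then compares this plan with an optimal one through the cycles of a finite graph, and finally glues together potentials of Rockafellar type defined on the chain components of the support.

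\smallskip

The proof below uses no transport plan and no approximation of the measures. As in \cite{Oliker,BLYZZ,Se22}, we consider the functional
$$J(K)=\int_{\Sm}\ln\rho_K\,d\mu-\int_{\Sm}\ln h_K\,d\lambda,$$
where $\rho_K$ and $h_K$ are the radial and support functions. The hard part of \cite{BLYZZ} is to show that maximising sequences do not degenerate, and under the weak condition they can degenerate \cite{Se22}. We avoid the question by maximising $J$ only among the bodies lying between the balls of radii $1$ and $R$. A maximiser $K$ exists by compactness, and it can fail to solve \eqref{eq-GIP} in one way only: its Gauss image measure may lack mass on $\{\rho_K=R\}$ and have too much on $\{\rho_K=1\}$. When $R$ is large, the pigeonhole principle gives an intermediate level set of $\rho_K$ on which the weak Aleksandrov condition forbids any lack of mass.

Several ingredients are borrowed. The first variation of $J$ is computed as in \cite{GM,HLYZ,BLYZZ}. That bounds on a potential relax the corresponding marginal constraint is familiar in unbalanced transport, see \cite{LMS}. Semenov observed, for polytopes, that a gap in the values of $\rho_K$ forces a large Gauss image \cite[Section 4]{Se22}, and the total boundedness of the sphere at a scale given by the condition is also essential in \cite{Be23}. Lemma \ref{lem-all} is in the spirit of \cite[Proposition 3.5]{Be16}. Our proof of \eqref{eq-uni} is the duality argument of \cite{Be23}, written without plans. What we believe to be new is the constrained problem together with the choice of the level set.

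\smallskip

Section \ref{sec-prel} fixes the notation and rewrites \eqref{eq-GIP} as an equation for an image measure. The constrained problem is studied in Section \ref{sec-var}. In Section \ref{sec-build} we show that its maximiser solves \eqref{eq-GIP}, and then we prove \eqref{eq-uni}.

\section{Preliminaries}\label{sec-prel}

Apart from basic measure theory, we use two classical facts. A convex function on $\R^{m+1}$ is differentiable almost everywhere \cite[Theorem 25.5]{Rock}. The nonempty compact subsets of a closed ball form a compact space for the Hausdorff distance, in which the convex ones form a closed subspace \cite[Section 1.8]{Schneider}.

From now on $\lambda$ is absolutely continuous, and we extend it to the Lebesgue measurable sets. Let $B$ be the closed unit ball of $\R^{m+1}$, and $\K_0$ the set of compact convex sets having the origin as an interior point. For $K\in\K_0$ and $x\in\Sm$, let $\rho_K(x)=\max\{r;\ rx\in K\}$, so that $\rad_K(x)=\rho_K(x)x$. The function $\rho_K$ is positive and continuous on $\Sm$. The support function is
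\begin{equation}\label{eq-h}
h_K(n)=\max_{y\in K}\,\langle n,y\rangle=\max_{x\in\Sm}\,\rho_K(x)\langle n,x\rangle,
\end{equation}
and a unit vector $n$ belongs to $\G_K\circ\rad_K(x)$ exactly when $x$ achieves the last maximum.

Since $h_K$ is convex and positively homogeneous on $\R^{m+1}$, the Borel set $D_K$ of points of $\Sm$ at which it is differentiable has full uniform measure, hence $\lambda(D_K)=1$. If $n\in D_K$ and $y\in K$ satisfy $\langle n,y\rangle=h_K(n)$, then $h_K-\langle\cdot,y\rangle$ is minimal at $n$, so $y=\nabla h_K(n)$. Thus, for $n\in D_K$, the last maximum in \eqref{eq-h} is achieved at a single point,
$$T_K(n)=\nabla h_K(n)/|\nabla h_K(n)|.$$
The map $T_K:D_K\to\Sm$ is Borel, and for every $\omega\subset\Sm$,
\begin{equation}\label{eq-T}
D_K\cap\big(\G_K\circ\rad_K(\omega)\big)=T_K^{-1}(\omega).
\end{equation}
Let $\nu_K$ be the image of $\lambda$ under $T_K$. By \eqref{eq-T}, \emph{the body $K$ solves \eqref{eq-GIP} if and only if $\nu_K=\mu$.} (The equality \eqref{eq-GIP} then extends, by monotonicity, to all $\mu$-measurable sets.)

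The necessity of the weak Aleksandrov condition follows at once. For $n\in D_K$ we have
\begin{equation}\label{eq-angle}
\langle n,T_K(n)\rangle=\frac{h_K(n)}{\rho_K(T_K(n))}\geq\frac{\min_{\Sm}h_K}{\max_{\Sm}\rho_K}>0.
\end{equation}
If $\sin2\alpha$ is smaller than the last quotient, then $T_K^{-1}(F)\subset N_{\sin2\alpha}(F)$ for every $F$, and \eqref{eq-WA} holds for $\mu=\nu_K$.

\section{A constrained variational problem}\label{sec-var}

This section makes no use of the weak Aleksandrov condition. We write $\tau=\tau^+-\tau^-$ for the Jordan decomposition of a finite signed Borel measure on $\Sm$. By regularity,
\begin{equation}\label{eq-Jordan}
\tau^+(\Sm)=\sup\Big\{\int f\,d\tau;\ f\in C(\Sm),\ 0\leq f\leq1\Big\}.
\end{equation}

\begin{prop}\label{prop-var}
For every $R>1$ there is $K\in\K_0$ with $B\subset K\subset RB$ such that, for $\tau=\mu-\nu_K$, the measure $\tau^+$ is concentrated on $\{\rho_K=R\}$ and $\tau^-$ is concentrated on $\{\rho_K=1\}$.
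\end{prop}

\begin{proof}
The set $\mathcal{C}=\{K\in\K_0;\ B\subset K\subset RB\}$ is compact for the Hausdorff distance. If $K,L\in\mathcal{C}$ are at distance $\delta$, then $K\subset L+\delta B\subset(1+\delta)L$ and likewise $L\subset(1+\delta)K$, so $|J(K)-J(L)|\leq2\ln(1+\delta)$. Hence $J$ attains its maximum over $\mathcal{C}$ at some $K$. Set $\psi=\ln\rho_K$.

Let $f\in C(\Sm)$ with $0\leq f\leq\ln R$, and let $g=f-\psi$. For $t\in(0,1]$, let $K_t$ be the convex hull of the points $e^{\psi(x)+tg(x)}x$, $x\in\Sm$. Then
$$h_{K_t}(n)=\max_{x\in\Sm}\,e^{tg(x)}\rho_K(x)\langle n,x\rangle.$$
As $0\leq\psi+tg\leq\ln R$, we have $1\leq h_{K_t}\leq R$ on $\Sm$ (take $x=n$ for the lower bound), that is, $K_t\in\mathcal{C}$. Moreover $\ln\rho_{K_t}\geq\psi+tg$. The maximality of $K$ therefore gives
\begin{equation}\label{eq-quot}
\int g\,d\mu\leq\int\frac{\ln h_{K_t}-\ln h_K}{t}\,d\lambda.
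\end{equation}
Fix $n\in D_K$ and let $x_t$ achieve the maximum defining $h_{K_t}(n)$. Testing that maximum at $T_K(n)$, and \eqref{eq-h} at $x_t$, we find
$$g(T_K(n))\leq\frac{\ln h_{K_t}(n)-\ln h_K(n)}{t}\leq g(x_t).$$
When $t\to0$, every limit point of $x_t$ achieves the maximum in \eqref{eq-h}, so $x_t\to T_K(n)$. By dominated convergence, \eqref{eq-quot} yields $\int g\,d\mu\leq\int g\,d\nu_K$, or equivalently $\int f\,d\tau\leq\int\psi\,d\tau$.

Taking the supremum over $f$ and using \eqref{eq-Jordan}, we obtain $\tau^+(\Sm)\ln R\leq\int\psi\,d\tau$. This reads
$$\int(\ln R-\psi)\,d\tau^++\int\psi\,d\tau^-\leq0.$$
Both integrands are nonnegative, so $\psi=\ln R$ holds $\tau^+$-a.e. and $\psi=0$ holds $\tau^-$-a.e.
\end{proof}

\section{Building the convex body}\label{sec-build}

\subsection{Two lemmas}

The level sets of a radial function need not lie in a hemisphere, so we first remove this restriction from Definition \ref{def-WA}.

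\begin{lemma}\label{lem-all}
If $\lambda$ and $\mu$ satisfy the weak Aleksandrov condition, there is $\ep\in(0,1)$ such that
\begin{equation}\label{eq-all}
\mu(F)\leq\lambda\big(N_{2\ep}(F)\big)\quad\text{for every closed set }F\subset\Sm.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for every $k\geq1$ there is a closed set $F_k$ with $\mu(F_k)>\lambda(N_{1/k}(F_k))$. Intersecting it with $\supp\mu$, we may assume that $F_k\subset\supp\mu$. To contradict \eqref{eq-WA}, it suffices to show that infinitely many of the $F_k$ are contained in closed hemispheres.

The closed set $E_k=\Sm\setminus N_{1/k}(F_k)$ satisfies $\lambda(E_k)+\mu(F_k)>1$; in particular $E_k$ and $F_k$ are nonempty. Along a subsequence, they converge for the Hausdorff distance to nonempty compact sets $E$ and $F$. Every neighbourhood of $E$ eventually contains $E_k$, so $\lambda(E)\geq\limsup\lambda(E_k)$, and similarly for $F$ and $\mu$. Thus
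$$\lambda(E)+\mu(F)\geq1\qquad\text{and}\qquad\langle n,x\rangle\leq0\quad\text{for all }n\in E,\ x\in F.$$
If $\lambda(E)=0$, then $\mu(F)=1$, hence $F_k\subset\supp\mu\subset F\subset\{\langle n,\cdot\rangle\leq0\}$ for any $n\in E$. If $\lambda(E)>0$, then $E$ lies in no linear hyperplane, so it contains a basis of $\R^{m+1}$. The sum $u$ of the vectors of this basis satisfies $\langle u,\cdot\rangle<0$ on $F$, and therefore on $F_k$ for all large $k$ in the subsequence.
\end{proof}

The second lemma holds for every convex body.

\begin{lemma}\label{lem-level}
Let $\ep\in(0,1)$, and let $p$ be an integer such that among any $p$ points of $\Sm$, two are at Euclidean distance at most $\ep$. Let $K\in\K_0$ and $A_k=\{\rho_K\geq\ep^{-k}\}$. Then there is $k\in\{1,\dots,p\}$ such that
$$\lambda\big(N_{2\ep}(A_k)\big)\leq\nu_K(A_k).$$
\end{lemma}

\begin{proof}
For some $k\in\{1,\dots,p\}$, every point of $A_k$ is within distance $\ep$ of a point of $A_{k+1}$ (which holds trivially if $A_k$ is empty). Indeed, if not, choose for each $k$ a point $x_k\in A_k$ at distance greater than $\ep$ from all points of $A_{k+1}$. Since $x_j\in A_{k+1}$ for $j>k$, the points $x_1,\dots,x_p$ are at mutual distances greater than $\ep$, against the choice of $p$.

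Fix such a $k$, and let $n\in N_{2\ep}(A_k)\cap D_K$. There are $x\in A_k$ with $\langle n,x\rangle>2\ep$ and $y\in A_{k+1}$ with $|x-y|\leq\ep$. Then $\langle n,y\rangle>\ep$, and by \eqref{eq-h},
$$\rho_K(T_K(n))\geq h_K(n)\geq\rho_K(y)\langle n,y\rangle\geq\ep^{-k-1}\ep=\ep^{-k}.$$
Hence $N_{2\ep}(A_k)\cap D_K\subset T_K^{-1}(A_k)$.
\end{proof}

\subsection{Existence of a solution}

\begin{proof}[Proof of the first statement of Theorem \ref{main}]
Necessity was shown in Section \ref{sec-prel}. Assume the weak Aleksandrov condition. Take $\ep$ from Lemma \ref{lem-all}, and $p$ as in Lemma \ref{lem-level}; such a $p$ exists because $\Sm$ is compact. Let $K$ and $\tau=\mu-\nu_K$ be given by Proposition \ref{prop-var} with $R=\ep^{-p}$, and let $A=A_k$ be the closed set given by Lemma \ref{lem-level}. Since $1<\ep^{-k}\leq R$, the set $A$ contains $\{\rho_K=R\}$ and is disjoint from $\{\rho_K=1\}$. Consequently,
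$$\tau^+(\Sm)=\tau(A)=\mu(A)-\nu_K(A)\leq\mu(A)-\lambda\big(N_{2\ep}(A)\big)\leq0.$$
So $\mu\leq\nu_K$. Both are probability measures, hence $\mu=\nu_K$.
\end{proof}

\begin{remark}
By comparing volumes, one may take for $p$ any integer larger than $(1+2/\ep)^{m+1}$. The solution satisfies $B\subset K\subset\ep^{-p}B$, a bound which depends only on $m$ and on the constant in \eqref{eq-all}.
\end{remark}

\begin{remark}
No such bound holds in terms of $\alpha$, so the change of constant in Lemma \ref{lem-all} is unavoidable. On $\mathbb{S}^1$, for $0<\delta<\pi/24$, let $\mu$ give mass $1/3$ to each of the angles $-\delta$, $\pi/2$, $\pi+\delta$. Let $\lambda$ be uniform on the union of the three arcs of length $2\delta$ centred at $\pi/4$, $3\pi/4$, $-\pi/2$. A closed half-circle contains at most two atoms, and the first two arcs suffice to give \eqref{eq-WA} with $\alpha=\pi/12$. However, $\langle n,x\rangle\leq\sin2\delta$ for $n$ in the third arc and $x\in\supp\mu$. By \eqref{eq-angle}, every solution satisfies $\max\rho_K/\min h_K\geq1/\sin2\delta$.
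\end{remark}

\subsection{Uniqueness of the Gauss image}

\begin{proof}[Proof of the second statement of Theorem \ref{main}]
Assume that $\nu_K=\nu_L=\mu$, and set $f=\ln(\rho_K/\rho_L)$. Let $n\in D_K\cap D_L$ and $x=T_K(n)$. Then $h_K(n)=\rho_K(x)\langle n,x\rangle$, while $h_L(n)\geq\rho_L(x)\langle n,x\rangle>0$, with equality only if $x=T_L(n)$. Together with the same argument for $K$ and $L$ exchanged, this gives
$$f(T_L(n))\leq\ln\frac{h_K(n)}{h_L(n)}\leq f(T_K(n)),$$
and the inequalities are strict unless $T_K(n)=T_L(n)$. The two outer terms have the same integral with respect to $\lambda$, namely $\int f\,d\mu$. Therefore $T_K=T_L$ holds $\lambda$-almost everywhere, and \eqref{eq-uni} follows from \eqref{eq-T}.
\end{proof}

\end{document}
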